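\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\apx}{\tilde\Lambda_{U,\zeta}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{A Second-Order Construction of Contact-Stationary\\ Legendrian Necklaces in $\Sph^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Butscher states that long symmetric chains of Legendrian great spheres in $\Sph^{2n+1}$, joined by small Lawlor necks, can be deformed into contact-stationary Legendrian submanifolds. This paper gives a short proof that treats both of his families, and every $n\ge2$, by one argument. The fourth-order equation is replaced by a second-order equation prescribing the Legendrian angle, and the linear theory then comes from the maximum principle. In the second family a conservation law determines the size of the necks and corrects it by a factor $\sqrt{n/2}$.
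\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Background}

\paragraph{The variational problem.} A Legendrian submanifold of $\Sph^{2n+1}$ is \emph{contact-stationary} if its volume is critical under contact deformations. The cone over it is then Hamiltonian stationary in the sense of Oh \cite{oh}. Such cones model the singularities in the minimization theory of Schoen and Wolfson \cite{sw}. The Euler--Lagrange equation says that the Legendrian angle is harmonic, and it has order four in a generating function.

\paragraph{Known constructions.} Continuous symmetry or a product structure reduces the equation to ordinary differential equations; see Castro, Li and Urbano \cite{clu}, Dong \cite{dong}, and Haskins and Kapouleas \cite{hk2}. Gluing was used in \cite{hk1} to construct minimal Legendrian surfaces, and by Butscher \cite{but} to construct non-minimal necklaces of spheres in all dimensions. The symmetry group of these necklaces is in general finite. Butscher's proof inverts a fourth-order operator on weighted spaces, with separate arguments for $n\ge5$, $n=4$, $n=3$ and $n=2$. We know of no other proof of his theorem.

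\subsection{The Main Theorem}

\paragraph{Preliminaries.} Let $n\ge2$ and let $S_0=\Sph^{2n+1}\cap\R^{n+1}$. Fix $U\in SU(n+1)$ from one of the two families of \cite{but}, which are recalled in Section \ref{sec:config} together with the associated integer $N$. Fix an integer $a$, and put $\zeta=\me^{2\pi\mi a/kN}$, where $k$ is large and $\gcd(a,kN)=1$. The spheres $(\zeta U)^sS_0$ form a closed chain in which neighbours meet a common Hopf circle at points $O(1/k)$ apart. Joining neighbours by Lawlor necks gives a closed immersed Legendrian submanifold $\apx$. A \emph{contact deformation} of it means a path of Legendrian immersions.

\begin{mainthm}
Let $U$ and $a$ be as in Example 1 or Example 2 of Section \ref{sec:config}, subject to the condition stated there for the necks to exist. For all large $k$, a contact deformation carries $\apx$ to a smooth, non-minimal, contact-stationary Legendrian submanifold $\Lambda_{U,\zeta}$. The deformation preserves all symmetries of $\apx$ and moves no point further than $Ck^{-1/2}$. If $\apx$ is embedded, then so is $\Lambda_{U,\zeta}$, and the deformation is induced by a contact isotopy of $\Sph^{2n+1}$.
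\end{mainthm}

\noindent Weighted $C^{4,\beta}$ estimates for the deformation are given in Theorem \ref{thm:main}.

\paragraph{The idea of the proof.} A function $u$ on $\apx$ generates a nearby Legendrian submanifold, with metric $g_u$ and angle $\theta_u$. We ask directly that $\theta_u$ equal the $g_u$-harmonic function with the correct period. By the maximum principle, that function is small away from the necks, uniformly in $u$. Schauder's fixed point theorem therefore lets us treat it as an error term without ever linearizing it. Only $\Delta+2(n+1)$ has to be inverted, and the same barriers do this in every dimension. Symmetry leaves no approximate kernel in Example 1 and a one-dimensional one in Example 2. The latter is dealt with by choosing the neck size so that a flux vanishes.

\paragraph{Comparison with the original statement.} Two points should be noted.

First, an antiunitary symmetry reverses the contact form, so equivariant deformations are generated by functions that are \emph{odd} under it. In \cite{but} they are taken to be even, and this hides the kernel in Example 2. In that example our deformation enlarges the necks by a factor tending to $\sqrt{n/2}$. The first remark in Section \ref{sec:proof} shows that this factor is forced.

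Second, our spheres stay round away from the necks, while in \cite{but} they are first bent by a Green's function. This does not affect the existence statement; see the second remark in Section \ref{sec:proof}. It can affect whether $\apx$ is embedded, since bending may separate spheres that cross. Crossings always occur in Example 2, so the last sentence of the theorem has content only in Example 1. When spheres cross we claim only the criterion on which \cite[\S7.3]{but} rests: the solution is embedded if the necklace over which it is a graph has an embedded tubular neighbourhood of sufficient width.

\paragraph{Sources of the method.} The configurations, the Legendrian lift of Lawlor's neck \cite{law}, and the use of symmetry and compactness to control the kernel come from \cite{but}. No result of that paper is used. Chen and Warren \cite{cw} split the equation into two second-order equations in order to prove regularity. Solomon and Yuval \cite{sy} study Lagrangian cylinders between two Lagrangians through a Dirichlet problem for the potential, which resembles our problem between two mirrors. Solving modulo a substitute kernel, and balancing inside a Schauder fixed point argument, is Kapouleas' method \cite{kap,hk1}. Fluxes of Killing fields are used in this way in \cite{kks,hk2}. The barriers are of the kind used by Gilbarg and Serrin \cite{gs}, and the angle of the neck is computed as for Joyce's evolving quadrics \cite{joy}. Standard elliptic theory is quoted from \cite{gt}.

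\section{Geometric Preliminaries}

Put $m=n+1$. Let $e_0,\dots,e_n$ be the standard basis of $\C^m$ and $\langle\cdot,\cdot\rangle$ the real inner product. An immersion $X:\Sigma^n\to\Sph^{2n+1}$ is Legendrian if $\langle\mi X,\dif X\rangle=0$. We identify tangent vectors with their images. If $F_1,\dots,F_n$ is an orthonormal tangent frame, then $(X,F_1,\dots,F_n)$ is a unitary frame. The Euclidean derivative of tangent fields is
\[
D_FF'=\nabla_FF'+\mi B(F,F')-\langle F,F'\rangle X ,
\]
where $B$ is tangent-valued and $\langle B(\cdot,\cdot),\cdot\rangle$ is totally symmetric. The \emph{Legendrian angle} is $\theta=\arg\det(X,F_1,\dots,F_n)$, defined modulo $\pi$. Differentiation gives $\nabla\theta=\tr B$, so the mean curvature vector is $\mi\nabla\theta$. The immersion is contact-stationary exactly when $\Delta\theta=0$.

Nearby Legendrian submanifolds can be written down explicitly.

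\begin{lemma}\label{lem:graph}
Let $u$ be a function and $v$ a tangent field, and put $Y=(1+2\mi u)X+\mi v$. Then $\langle\mi Y,\dif Y\rangle=0$ if and only if
\begin{equation}\label{eq:v}
v-\tfrac12B(v,v)=\nabla u .
\end{equation}
If this holds and the matrix
\begin{equation}\label{eq:Z}
Z=\begin{pmatrix}2\mi u&\mi(2\nabla u-v)^{T}\\ \mi v&2\mi uI+\mi\nabla v-B(\cdot,v)\end{pmatrix}
\end{equation}
is small, then $X_u=Y/|Y|$ is a Legendrian immersion with angle $\theta_u=\theta+\arg\det(I+Z)$.
\end{lemma}

\begin{proof}
We have
\[
D_FY=\mi\langle2\nabla u-v,F\rangle X+(1+2\mi u)F+\mi\nabla_Fv-B(F,v).
\]
Pairing with $\mi Y=(\mi-2u)X-v$ gives $\langle2\nabla u-2v+B(v,v),F\rangle$, which proves the first claim. The same formula shows that $(Y,D_{F_1}Y,\dots,D_{F_n}Y)$ has matrix $I+Z$ in the unitary frame. Normalizing $Y$ multiplies the determinant by a positive number.
\end{proof}

Each rotation of the sphere gives a conservation law.

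\begin{lemma}\label{lem:cons}
Let $A$ be a Hermitian matrix and $q=\langle AX,X\rangle$. Then $\dv\big(q\nabla\theta-2(\mi AX)^\top\big)=q\,\Delta\theta$, where $\top$ denotes the tangential part.
\end{lemma}

\begin{proof}
Since $\mi A$ is skew, $\dv(\mi AX)^\top=\langle\mi AX,\mi\nabla\theta-nX\rangle=\langle AX,\nabla\theta\rangle=\frac12\langle\nabla q,\nabla\theta\rangle$.
\end{proof}

\section{The Approximate Solutions}

\subsection{The Initial Configurations and Their Symmetries}\label{sec:config}

The following families contain those of \cite[\S4.1]{but}. In each we name the map $G$ taking a sphere to the next one, the Hopf separation $h_0$ of neighbours, the number $N_k$ of spheres, and a real reflection $R$. The gluing points on $S_0$ are $e_0$ and $Re_0$.

\paragraph{Example 1.} Here $U=\diag(1,\xi_1,\dots,\xi_n)$ with $\xi_j^N=1$, and $N$, $a$, $k$ are odd. Put
\[
h_0=\pi a/kN,\qquad G=(\zeta U)^{(kN+1)/2}=-\me^{\mi h_0}U^{(N+1)/2},\qquad N_k=kN,
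\]
and $R=\diag(-1,1,\dots,1)$. Note that $G^2=\zeta U$.

\paragraph{Example 2.} Here $U=\diag(1,\xi_1,\dots,\xi_n)R$ with $\xi_j^N=1$, where $R$ exchanges $e_0$ and $e_1$ and fixes the other $e_j$. Put $h_0=2\pi a/kN$, $G=\zeta U$ and $N_k=2kN$.

\medskip
In both cases $G^{N_k}=I$ and
\[
G=\me^{\mi h_0}E\diag(1,\me^{-\mi\phi_1},\dots,\me^{-\mi\phi_n})R,\qquad E=\diag(1,\pm1,\dots,\pm1),
\]
with $E$ and $\phi_j\in[0,\pi)$ independent of $k$. A Lawlor neck can join $S_0$ to $GS_0$ when all $\phi_j>0$ and the angle criterion holds in the form that matches the sign of $h_0$. This means $\sum\phi_j=\pi$ if $a>0$, and $\sum(\pi-\phi_j)=\pi$ if $a<0$. Complex conjugation exchanges the two cases, so we assume from now on that
\[
a>0,\qquad \phi_j>0,\qquad \phi_1+\dots+\phi_n=\pi .
\]
Constants $C$ are independent of $k$, and $o(1)$ refers to $k\to\infty$. We write $f\asymp f'$ if $C^{-1}\le f/f'\le C$.

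\paragraph{Symmetries.} The maps $\sigma z=R\bar z$ and $\tau=G\sigma$ are antiunitary involutions with $\tau\sigma=G$. Let $K$ be the group of real orthogonal matrices that fix $e_0$ and $Re_0$ and commute with $\diag(0,\phi_1,\dots,\phi_n)$. It contains the sign change of $z_j$ for $j\ge1$ in Example 1, and for $j\ge2$ in Example 2. The group $\Gamma$ generated by $\sigma$, $\tau$ and $K$ contains every unitary or antiunitary symmetry of the chain. Indeed, after composition with an element of $\langle\sigma,\tau\rangle$, such a symmetry preserves each sphere and each gluing point, which forces it to lie in $K$.

\paragraph{Varying the Hopf separation.} In Example 1 put $A=0$ and $\mathcal I=\{h_0\}$. In Example 2 put $A=\diag(1,-1,0,\dots,0)$ and $\mathcal I=[h_0/2,nh_0]$. Let $q(z)=\langle Az,z\rangle$. For $h\in\mathcal I$, the rotation $T_h=\exp(\mi(h-h_0)A/2)$ commutes with $\sigma$ and $K$. The map $\tau_h=T_h\tau T_h^{-1}=T_h^2\tau$ has the form
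\begin{equation}\label{eq:tauh}
\tau_hz=\me^{\mi h}E\diag(1,\me^{-\mi\kappa_1\phi_1},\dots,\me^{-\mi\kappa_n\phi_n})\bar z,\qquad mh-\sum\kappa_j\phi_j=mh_0-\pi,
\end{equation}
where $\kappa_j=1+O(h)$, and $\kappa_j=1$ when $h=h_0$. The second identity holds because $\det T_h=1$. We shall build a necklace with symmetries $\sigma$, $\tau_h$ and $K$. Applying $T_h^{-1}$ then restores the symmetry group $\Gamma$. All estimates are uniform in $h\in\mathcal I$.

\subsection{The Legendrian Lawlor Neck}

For positive numbers $\alpha_1,\dots,\alpha_n$ put
\[
p(\lambda)=\bigg(\frac{\prod_j(1+\lambda^2/\alpha_j)-1}{\lambda^2}\bigg)^{-1/2},\qquad
\vartheta_j(\lambda)=\int_\lambda^\infty\frac{p(s)\,\dif s}{\alpha_j+s^2}.
\]
The function $p$ is smooth and even, and $p\asymp(1+\lambda^2)^{(1-n)/2}$. We use the following result of Lawlor \cite{law}; see also \cite[pp.~139--143]{har}. \emph{If the $\phi_j$ are positive and have sum $\pi$, then the $\alpha_j$ can be chosen so that $\vartheta_j(-\infty)=\phi_j$ for all $j$.} (For $n=2$ this is explicit: $\tan^2(\phi_1/2)=\alpha_2/\alpha_1$.) Fix such a choice. The integrals show that $\phi_i=\phi_j$ implies $\alpha_i=\alpha_j$. We also have
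\begin{equation}\label{eq:lawlor}
\textstyle\sum_j\vartheta_j=\arg(\lambda+\mi p).
\end{equation}
Indeed, both sides vanish at $+\infty$. Their derivatives agree, as one sees by taking the logarithmic derivative of $\sin^{-2}\arg(\lambda+\mi p)=\prod(1+\lambda^2/\alpha_j)$.

Define the neck size $\eps$ and a small number $\delta$ by
\[
h=\eps^2\int_{-\infty}^\infty p,\quad\delta=\eps\quad(n\ge3);\qquad\qquad
h=\eps^2\int_{-1/\eps}^{1/\eps}p,\quad\delta=\frac1{|\log\eps|}\quad(n=2).
\]
Then $\eps$ is a smooth function of $h$, and it varies by a bounded factor over $\mathcal I$. We have $\delta h\asymp\eps^3$ if $n\ge3$, and $\delta h\asymp\eps^2$ if $n=2$.

Where $z_0\ne0$, write points of the sphere as $z=\me^{\mi t}\big(\sqrt{1-|w|^2},w\big)$ with $w\in\C^n$. Then $\langle\mi z,\dif z\rangle=\dif t+\langle\mi w,\dif w\rangle$. For $\mu\in\Sph^{n-1}$ and $r=\eps\lambda\in[-\frac12,\frac12]$, the neck is given by
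\begin{equation}\label{eq:neck}
w_j=\mu_jr_j\me^{-\mi\kappa_j\vartheta_j(\lambda)},\qquad r_j=\eps\sqrt{(\alpha_j+\lambda^2)/\kappa_j},\qquad t=\frac h2-\eps^2\int_0^\lambda p .
\end{equation}
It is Legendrian because $\langle\mi w,\dif w\rangle=\eps^2p\,\dif\lambda=-\dif t$. It is $K$-invariant. Since $\vartheta_j(-\lambda)=\phi_j-\vartheta_j(\lambda)$, the map $\tau_h$ acts on it by $(r,\mu)\mapsto(-r,E\mu)$.

When all $\kappa_j=1$, the map $w$ parametrizes Lawlor's neck in $\C^n$, which is embedded and asymptotic to two transverse planes. Its metric is
\[
g_L=\varpi\,(\lambda^2+p^2)\,\dif r^2+\sum(\eps^2\alpha_j+r^2)\,\dif\mu_j^2,\qquad \varpi=\sum\frac{\mu_j^2}{\alpha_j+\lambda^2}.
\]
The level sets of $r$ have area element $\dif S=\eps^{n-1}\varpi^{1/2}\prod(\alpha_j+\lambda^2)^{1/2}\,\dif\mu$, where $\dif\mu$ is the round measure. Let $\nu$ be their unit normal in the direction of increasing $r$. Then
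\begin{equation}\label{eq:tflux}
\partial_\nu t\,\dif S=-\eps^n\sqrt{\alpha_1\cdots\alpha_n}\;\dif\mu .
\end{equation}
This does not depend on $r$, so $t$ is harmonic for $g_L$.

\subsection{Assembling the Necklace}

Let $\Sigma=\R\times\Sph^{n-1}$ and $M=[0,1]\times\Sph^{n-1}$. The symmetries act on $\Sigma$ by
\[
\sigma(r,\mu)=(2-r,\mu),\qquad\tau(r,\mu)=(-r,E\mu),
\]
with $K$ acting on $\mu$. We call $\{r=0\}$ the \emph{waist} and $\{r=1\}$ the \emph{equator}. Fix a diffeomorphism $\Phi:(0,2)\times\Sph^{n-1}\to S_0\setminus\{e_0,Re_0\}$ that commutes with $\sigma$ and $K$ and equals $(\sqrt{1-r^2},r\mu)$ for $r\le\frac12$.

Define $X$ on $M$ to be the neck \eqref{eq:neck} for $r\le\frac14$, and to be $\Phi$ for $r\ge\frac12$. In between, write $w=x+\mi y$ on the neck. There $x=r\mu+O(h)$, while $y$ and $t$ are $O(\eps^n)$, with all derivatives. The Legendrian condition says that
\[
\dif f=y\cdot\dif x,\qquad\text{where}\quad t=2f-x\cdot y .
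\]
Take a fixed cut-off $\chi(r)$ that equals $1$ near $\frac14$ and $0$ near $\frac12$. Replace $f$ by $\chi f$ and $x$ by $\chi x+(1-\chi)r\mu$, and recover $y$ and $t$ from the same two formulas. This defines $X$ for $\frac14\le r\le\frac12$. Set $t=0$ for $\frac12\le r\le1$, and extend $X$ and $t$ to $\Sigma$ by
\[
X\circ\sigma=\sigma X,\qquad X\circ\tau=\tau_hX,\qquad t\circ\sigma=-t,\qquad t\circ\tau=h-t .
\]
Then $t$ is smooth and $X$ is a smooth, $K$-equivariant Legendrian immersion.

Since $(\tau_h\sigma)^{N_k}=I$, every equivariant immersion descends to the closed manifold $\Sigma/\langle(\tau\sigma)^{N_k}\rangle$. For $h=h_0$, the immersion $X$ of this quotient is $\apx$. The quotient is $\Sph^1\times\Sph^{n-1}$, except in Example 1 with $n$ even. In that case $\det E=-1$ and it is the non-orientable sphere bundle over $\Sph^1$.

On $M$ put $\rho=\sqrt{\eps^2+r^2}$ and $g_*=\dif r^2+\rho^2g_{\Sph^{n-1}}$. In the next proposition and its proof, a tensor $f$ is called $O(\omega)$ if $\rho^l|\nabla^lf|\le C_l\,\omega$ for every $l$, in the metric $g_*$.

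\begin{prop}\label{prop:approx}
On $M$, the metric $g$ induced by $X$ is uniformly equivalent to $g_*$, and
\[
g-g_L=O(h+\rho^2),\qquad g-g_*=O(\rho+\eps/\rho),\qquad B=O(1/\rho),\qquad \dif t=O(\eps^n\rho^{1-n}).
\]
The angle has a real-valued, $K$-invariant branch on $\Sigma$ with
\[
\theta\circ\sigma=-\theta,\qquad\theta\circ\tau=mh_0-\theta,\qquad \theta=O(\delta h/\rho)\ \text{ on }M .
\]
\end{prop}

\begin{proof}
For $r\ge\frac14$ we have $X=\Phi+O(h)$, and $X$ is within $O(\eps^n)$ of an immersion into $S_0$. The estimates there follow at once, so consider the neck.

On the neck $g=|\dif w|^2+(\dif\sqrt{1-|w|^2})^2-\dif t^2=|\dif w|^2+O(\rho^2)$. The explicit formulas give $|\dif w|^2=g_L+O(h)$ and $g_L=g_*+O(\eps^2/\rho^2)$, with $g_L$ uniformly equivalent to $g_*$. They also give the bound on $\dif t$, and $\dif X=O(1)$, whence $B=O(1/\rho)$.

To compute the angle, write $X=\me^{\mi t}\diag(1,\me^{-\mi\kappa_j\vartheta_j})\,x$, where now $x\in S_0$ and $x_j=\mu_jr_j$ for $j\ge1$. Put $x^*=(0,\mu_1/r_1,\dots,\mu_n/r_n)$. Then
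\[
\det(X,\partial_\mu X,\partial_\lambda X)=\me^{\mi(mt-\sum\kappa_j\vartheta_j)}\det(x,\ \partial_\mu x,\ \partial_\lambda x+\mi\eps^2p\,x^*).
\]
The real vector $x^*-x$ is orthogonal to $x$ and to the $n-1$ vectors $\partial_\mu x$. So the last determinant is a non-zero real multiple of
\[
(x^*-x)\cdot(\partial_\lambda x+\mi\eps^2p\,x^*)=\varpi\,(\lambda+\mi\kappa p),\qquad \kappa=\frac{\eps^2(|x^*|^2-1)}{\varpi}=1+O(h+\rho^2).
\]
Here $\kappa$ is positive and even in $\lambda$. We may therefore take
\[
\theta=mt-\sum\kappa_j\vartheta_j+\arg(\lambda+\mi\kappa p),
\]
with the argument in $(0,\pi)$. By \eqref{eq:tauh}, this satisfies $\theta\circ\tau=mh_0-\theta$.

For $r\ge0$ we have $\vartheta_j=O(\eps^n/\rho^n)$, so \eqref{eq:lawlor} gives $\theta=mt+O\big((h+\rho^2)\eps^n/\rho^n\big)$. The definition of $\delta$ gives
\begin{equation}\label{eq:small}
(h+\rho^2)\,\eps^n/\rho^n\le C\delta h/\rho .
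\end{equation}
Also $t=O(\eps^n\rho^{2-n})$ if $n\ge3$, and $t=O(\eps^2(1+|\log\rho|))$ if $n=2$. In both cases $t=O(\delta h/\rho)$, and the bound on $\theta$ follows. This branch is small at $r=\frac14$, so its continuation vanishes for $\frac12\le r\le1$. It extends to $\Sigma$ by the two reflection rules.
\end{proof}

\section{The Linear Analysis}

\subsection{Odd Functions and Weighted Norms}

Call a function $u$ on $\Sigma$ \emph{odd} if it is $K$-invariant and $u\circ\sigma=u\circ\tau=-u$. Such a function is determined by its values on $M$, and it vanishes on the equator. It descends to the closed manifold $\Sigma/\langle\tau\sigma\rangle$ and has mean zero there. Hence the Laplacian of an invariant metric is invertible on odd functions.

Define two weights on $M$, the first for solutions and the second for right-hand sides:
\[
W=\begin{cases}\eps^2,&n\ge3,\\ \eps^2\log(2\rho/\eps),&n=2,\end{cases}
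\qquad\qquad V=\frac h\rho+\frac{\eps^3}{\rho^3}.
\]
They satisfy
\begin{equation}\label{eq:weights}
W\le Ch,\qquad\rho^2V\le CW,\qquad W/\rho^2\le C(\eps/\rho)^{3/2}.
\end{equation}
For $n=2$, the middle inequality uses $\rho|\log\eps|\le\rho\log(\rho/\eps)+C$. Extend $\rho$, $W$ and $V$ invariantly to $\Sigma$.

Fix $\beta\in(0,1)$. For a weight $\omega$, let $\|f\|_{l,\omega}$ be the supremum over $y\in\Sigma$ of $\omega(y)^{-1}\|f\|_{C^{l,\beta}}$. Here the H\"older norm is taken in the metric $\rho(y)^{-2}g$, on a ball about $y$ of small fixed radius. These balls have uniformly bounded geometry by Proposition \ref{prop:approx}, so interior elliptic estimates hold on them with uniform constants. The norms belonging to different $h\in\mathcal I$ are uniformly equivalent.

\subsection{The Barriers}

\begin{lemma}\label{lem:barrier}
Let $g'$ be an invariant metric with $|g'-g|+\rho|\nabla(g'-g)|\le\eps/(2\rho)$, and let $\Delta'$ be its Laplacian.
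\begin{enumerate}
\item If $u$ is odd and $|\Delta'u|\le V$, then $|u|\le CW$.
\item If $\Delta'\psi=0$ and $\psi-t$ is odd, then $0\le\psi\le h$ for $|r|\le1$, and $\psi\le C\delta h/\rho$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $P(r)$ on $M$ we have $\Delta'P=|\nabla r|_{g'}^2(P''+HP')$, where $|\nabla r|_{g'}\asymp1$ and $H=\Delta'r/|\nabla r|^2_{g'}$. Comparison with $g_*$ gives
\[
|H-(n-1)\rho'/\rho|\le C_0(1+\eps/\rho^2).
\]
The right side has bounded integral over $[0,1]$. So the functions
\[
J_\pm=\rho^{n-1}\exp\Big(\pm C_0\int_0^r(1+\eps/\rho^2)\Big)
\]
satisfy $J_\pm\asymp\rho^{n-1}$ and $J_-'/J_-\le H\le J_+'/J_+$. Put
\[
P_+=\eps^n\int_0^r\frac1{J_+},\qquad P_-=\eps^n\int_r^1\frac1{J_-},\qquad P_0=-\int_0^r\frac1{J_-(s)}\Big(\int_0^sJ_-V\Big)\dif s .
\]
Since $P_+$ increases while $P_-$ and $P_0$ decrease, we get $\Delta'P_\pm\le0$ and $\Delta'P_0\le-V/C$. Integrating $\rho^{1-n}$ gives
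\[
P_+\le CW,\qquad P_-\le C\delta h/\rho,\qquad P_+(1)\asymp P_-(0)\asymp h .
\]
Also $-Ch\le P_0\le0$. Indeed, $\rho$ is increasing, so the term $h/\rho$ of $V$ contributes at most $Ch\int_0^1s\rho(s)^{-1}\dif s$. The term $\eps^3/\rho^3$ contributes at most $C\eps^3\big(\int_0^1\rho^{-3/2}\big)^2$ if $n\ge3$, and at most $C\eps^3\int_0^1\rho^{-1}\int_0^1\rho^{-2}$ if $n=2$. Each of these is at most $Ch$.

To prove (1), let $u_0$ be the maximum of $u$ on the waist. By oddness the minimum there is $-u_0$. Choose $C_1$ with $C_1\Delta'P_0\le-V$, and then $C_2$ with $C_1P_0(1)+C_2P_+(1)\ge0$. The maximum principle on $M$ gives
\[
|u|\le u_0+C_1P_0+C_2P_+\le u_0+CW .
\]
In particular, for a suitable $C_3$, the function $u_0+C_3\eps^2-u$ is non-negative on $\{|r|\le\eps\}$. In the metric $\eps^{-2}g'$ this region has bounded geometry, and the Laplacian of the function is bounded by $C\eps^2$. The waist is connected, so Harnack's inequality \cite[Theorems 8.17 and 8.18]{gt} compares the maximum and minimum of the function on it:
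\[
2u_0+C_3\eps^2\le C(C_3\eps^2+\eps^2).
\]
Thus $u_0\le C\eps^2\le CW$, which proves (1).

In (2) we have $\psi=0$ at $r=1$ and $\psi=h$ at $r=-1$. The maximum principle gives $0\le\psi\le h$ in between. Applied again on $M$, it gives $\psi\le hP_-/P_-(0)$.
\end{proof}

\subsection{The Linear Estimate}

Let $\mathcal L=\Delta_g+2m$. On the round sphere $S_0$, the kernel of $\Delta+2m$ consists of the harmonic quadratic forms. Those that are $K$-invariant and change sign under $R$ are exactly the multiples of $q$. In Example 1, such a form is even in $x_1,\dots,x_n$ and odd in $x_0$, so it is zero. In Example 2, it is a combination of $x_0x_1$ and the squares $x_j^2$ that changes sign when $x_0$ and $x_1$ are exchanged, so it is a multiple of $x_0^2-x_1^2$.

Let $\tilde q$ be the odd function that on $M$ equals $q\circ\Phi$ times a fixed non-negative bump function of $r$ supported in $(\frac12,1)$. In Example 1 we have $\tilde q=0$, and the number $b$ below is taken to be $0$.

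\begin{prop}\label{prop:linear}
Let $k$ be large. For every odd $f\in C^{2,\beta}$ there is a unique pair $(u,b)$, with $u\in C^{4,\beta}$ odd and $b\in\R$, such that
\[
\mathcal Lu=f+b\tilde q,\qquad\int_Mu\tilde q=0 .
\]
It satisfies $\|u\|_{4,W}+|b|/h\le C\|f\|_{2,V}$.
\end{prop}

\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. By the Schauder estimates and $\rho^2V\le CW$, it is enough to bound $\sup|u|/W+|b|/h$. Suppose that this quantity equals $1$ along a sequence with $k\to\infty$ and $\|f\|_{2,V}\to0$.

Since $W\le Ch$, the functions $u/h$ are bounded. On compact subsets of $\{0<r<2\}$ we have $X\to\Phi$ and $f/h\to0$. So a subsequence of $(u/h,b/h)$ converges there to a bounded solution of
\[
(\Delta+2m)u_\infty=b_\infty\tilde q\qquad\text{on }S_0\setminus\{e_0,Re_0\}.
\]
The two singularities are removable because $u_\infty$ is bounded and $n\ge2$. Integration against $q$ gives $b_\infty=0$. Hence $u_\infty$ is a multiple of $q$, and the orthogonality condition gives $u_\infty=0$.

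Thus $u/h$ is bounded and tends to zero wherever $\rho$ is bounded below. It follows that $|u|/V\le\rho|u|/h\to0$ uniformly. Therefore $\Delta u=f+b\tilde q-2mu$ is $o(1)V$, and Lemma \ref{lem:barrier} gives $\sup|u|/W\to0$. Since also $b/h\to0$, this is a contradiction.
\end{proof}

\section{The Non-Linear Analysis}

\subsection{The Non-Linear Estimates}

Let $u$ be odd, with $\eta=\|u\|_{4,W}$ small. At each point, \eqref{eq:v} is an equation for $v/\rho$ with bounded coefficient $\rho B$ and right side $\nabla u/\rho$ of size at most $C\eta$. It has a unique small solution, which depends smoothly on these data. Let $g_u$ be the metric induced by the resulting immersion $X_u$. In an orthonormal frame, $g_u-g$ is a smooth function of $Z$ that vanishes at $Z=0$. Hence
\begin{equation}\label{eq:vZ}
\|v\|_{3,W/\rho}+\|Z\|_{2,W/\rho^2}+\|g_u-g\|_{2,W/\rho^2}\le C\eta .
\end{equation}
An antiunitary symmetry changes the signs of $u$ and $B$, and so also of $v$. Therefore $X_u$ has the same equivariance as $X$, and $\theta_u-\theta$ is odd. By \eqref{eq:weights} and \eqref{eq:vZ}, Lemma \ref{lem:barrier} applies to $g_u$.

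Write $\Delta_u$ for the Laplacian of $g_u$. The function $\Delta_ut$ is odd, so there is a unique $\psi_u$ with
\[
\Delta_u\psi_u=0,\qquad\psi_u-t\ \text{ odd}.
\]
Put $c=mh_0/h$, so that $c\psi_u-\theta$ is odd. The equation to be solved is
\[
\theta_u=c\,\psi_u .
\]

\begin{prop}\label{prop:nonlin}
Write $\theta_u=\theta+\mathcal Lu+Q(u)$. Then $\|Q(u)\|_{2,V}\le C\eta^2$ and $\|c\psi_u-\theta\|_{2,V}\le C\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:v} and \eqref{eq:Z}, $\im\tr Z=2mu+\dv v=\mathcal Lu+\frac12\dv B(v,v)$. Thus
\[
Q(u)=\big(\arg\det(I+Z)-\im\tr Z\big)+\tfrac12\dv B(v,v).
\]
The bracket vanishes to second order at $Z=0$. By \eqref{eq:vZ}, both terms have norm at most $C\eta^2$ for the weight $W^2/\rho^4$. This weight is at most $CV$ by \eqref{eq:weights}.

Lemma \ref{lem:barrier}(2) and the interior Schauder estimates bound the rescaled $C^{2,\beta}$ norms of $\psi_u$ on $M$ by $C\delta h/\rho$. Near the waist this uses $0\le\psi_u\le h\le\delta h/\eps$. Proposition \ref{prop:approx} gives the same bound for $\theta$, and $h/\rho\le V$.
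\end{proof}

In Example 2 we also need the flux through the waist,
\[
\mathcal F(u,h)=\int_{r=0}\big(c\,q\,\partial_\nu\psi_u-2\langle\mi AX_u,\nu\rangle\big)\,\dif S,
\]
where $q$, $\nu$ and $\dif S$ now refer to $X_u$. Let $\mathcal F_0=-\eps^n\sqrt{\alpha_1\cdots\alpha_n}\,|\Sph^{n-1}|$ be the integral of \eqref{eq:tflux}.

\begin{prop}\label{prop:flux}
In Example 2, the following hold as $k\to\infty$ and $\eta\to0$.
\begin{enumerate}
\item $\mathcal F(u,h)/\mathcal F_0=c-2m/n+o(1)$, uniformly in $u$ and $h$.
\item If $\theta_u=c\psi_u+b\tilde q$, then $b=0$ if and only if $\mathcal F(u,h)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $t$ is $g_L$-harmonic for $r\le\frac14$. So Proposition \ref{prop:approx}, \eqref{eq:small} and \eqref{eq:vZ} give
\[
|\Delta_ut|\le C(h+\rho^2+\eta\eps/\rho)\,\eps^n/\rho^n\le C(\delta+\eta)V .
\]
By Lemma \ref{lem:barrier}(1), $\psi_u-t=o(\eps^2)$ for $|r|\le\eps$. The interior gradient estimate then gives $\nabla(\psi_u-t)=o(\eps)$ on the waist. There $q=1+o(1)$ and $g_u=g_L+o(1)$, and the waist has area $O(\eps^{n-1})$. Hence the first term of $\mathcal F$ is $(c+o(1))\mathcal F_0$.

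Since $\nu\perp\mi X_u$, we may replace $A$ in the second term by $A-I=-\diag(0,2,1,\dots,1)$. That term then involves only the last $n$ coordinates of $X_u$. After division by $\eps$, these converge in $C^1$ near the waist to Lawlor's neck. On Lawlor's neck $\langle\mi w_j,\partial_\lambda w_j\rangle=\eps^2p\mu_j^2=-\mu_j^2\,\partial_\lambda t$. Therefore
\[
\langle\mi AX_u,\nu\rangle=(1+\mu_1^2)\,\partial_\nu t+o(\eps).
\]
The mean of $1+\mu_1^2$ over $\Sph^{n-1}$ is $m/n$, so \eqref{eq:tflux} proves (1).

For (2), integrate Lemma \ref{lem:cons} over $M$. The equator contributes nothing: there $q=0$, while $\sigma$ fixes $\mi AX_u$ and reverses $\nu$. Near the waist $\theta_u=c\psi_u$. Hence
\[
-\mathcal F(u,h)=\int_Mq\,\Delta_u\theta_u=b\int_Mq\,\Delta_u\tilde q .
\]
The last integral tends to its value on the round sphere, which is $-2m\int_Mq\tilde q\ne0$.
\end{proof}

\subsection{The Proof of the Main Theorem}\label{sec:proof}

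\begin{thm}\label{thm:main}
For large $k$ there are $h\in\mathcal I$ and a smooth odd function $u$ with $\|u\|_{4,W}\le C\delta$ such that $X_u$ is contact-stationary and not minimal. In Example 1, $h=h_0$. In Example 2, $h=(n/2+o(1))h_0$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of pairs $(u,h)$ with $u$ odd, $\|u\|_{4,W}\le\delta^{1/2}$ and $h\in\mathcal I$. In this definition, use the norm and the value of $\delta$ that belong to $h_0$. Then $\mathcal C$ is convex, and it is compact in $C^4\times\R$. Given $(u,h)\in\mathcal C$, use Proposition \ref{prop:linear} on the necklace with parameter $h$ to solve
\[
\mathcal Lu'=c\psi_u-\theta-Q(u)+b\tilde q .
\]
Proposition \ref{prop:nonlin} gives $\|u'\|_{4,W}\le C\delta$. In Example 1 put $h'=h_0$. In Example 2 put
\[
h'=h\Big(1+\frac n{2m}\,\frac{\mathcal F(u,h)}{\mathcal F_0}\Big),
\]
which equals $(n/2+o(1))h_0$ by Proposition \ref{prop:flux}(1). Thus $(u,h)\mapsto(u',h')$ maps $\mathcal C$ to itself when $k$ is large.

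This map is continuous. Indeed, along a convergent sequence in $\mathcal C$, the triples $(\psi_u,u',b)$ are precompact in $C^2\times C^4\times\R$. Any limit solves the limiting linear equations, and these have only one solution.

Schauder's theorem \cite[Theorem 11.1]{gt} now gives a fixed point, at which $\theta_u=c\psi_u+b\tilde q$. In Example 2 we also have $\mathcal F(u,h)=0$, so $b=0$ by Proposition \ref{prop:flux}(2). In both examples, then, $\theta_u=c\psi_u$ is harmonic and not constant.

The second-order operator $u\mapsto\theta_u$ is elliptic because $Z$ is small. If $u\in C^{l,\beta}$ with $l\ge4$, then $g_u\in C^{l-2,\beta}$, so $\psi_u\in C^{l-1,\beta}$, and so $u\in C^{l+1,\beta}$. Hence $u$ is smooth.
\end{proof}

The deformation in the Main Theorem has two stages. First follow the immersions $T_h^{-1}X$ as $h$ moves from $h_0$ to the value just found; this stage is absent in Example 1. Then follow $T_h^{-1}X_{su}$ for $0\le s\le1$. All these immersions are Legendrian and $\Gamma$-equivariant, so they close up. On $M$ they all lie within $C\eps\le Ck^{-1/2}$ of $\Phi$. This proves everything except embeddedness.

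\begin{rmk}
The change of neck size in Example 2 is forced. Suppose that $X_u$ is contact-stationary, with $u$ odd and $\|u\|_{4,W}=o(1)$. Then $\theta_u-c\psi_u$ is odd and harmonic, hence zero. Proposition \ref{prop:flux} gives $c\to2m/n$, that is, $h/h_0\to n/2$.
\end{rmk}

\begin{rmk}
Other ways of joining the spheres to the necks, such as the one in \cite{but}, lead to the same solution. Consider an equivariant Legendrian immersion within $o(\rho)$ of $X$ whose differential is within $o(1)$ of $\dif X$. It is a normal graph over $X$, so by Lemma \ref{lem:graph} it is a reparametrization of $X_f$ for some odd $f$. The path $X_{sf}$ joins it to $X$.
\end{rmk}

\subsection{Embeddedness of the Solutions}

By \eqref{eq:vZ}, $X_u$ is a section of the normal tube about $X$ of radius $C\delta W/\rho=o(\rho)$. In either example it is therefore embedded if that tube is. Different sheets of the necklace come within $O(1/k)$ of each other, however, so the last sentence of the Main Theorem needs its own argument.

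\begin{prop}\label{prop:emb}
If $k$ is large and $\apx$ is embedded, then every immersion in the deformation is an embedding.
\end{prop}

\noindent The Legendrian isotopy extension theorem \cite[Theorem 2.6.2]{gei} says that a path of Legendrian embeddings of a closed manifold is induced by a contact isotopy. So this proposition completes the proof of the Main Theorem.

\begin{proof}
In Example 2, the $2kN$ points $G^{2l}(-e_0)$ and $G^{2l+1}(-e_1)$, for $0\le l<kN$, lie on the round parts of different spheres of the chain. Each is $-e_0$ times a $kN$-th root of unity. So two of them coincide, and the hypothesis never holds.

Consider Example 1, where $h=\pi a/kN$ and $\kappa_j=1$. The dihedral group $\langle\sigma,\tau\rangle$ has order $2kN$. An element $\gamma$ acts on the coordinates by
\[
(t,w)\mapsto(t_\gamma+t,D_\gamma w)\qquad\text{or}\qquad(t,w)\mapsto(t_\gamma-t,D_\gamma\bar w),
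\]
according as it is unitary or antiunitary. Here $t_\gamma\in(-\pi,\pi]$, and $D_\gamma=\diag(\pm\me^{-\mi l\phi_j})$ for some integer $l$. These matrices lie in a finite set independent of $k$. The first entry of $G$ is a primitive root of unity of odd order $kN$. Hence
\begin{equation}\label{eq:gap}
\gamma\ne1\quad\Longrightarrow\quad t_\gamma\ \text{is a non-zero integer multiple of}\ h/a .
\end{equation}

Suppose that $X'=X_{su}$ has a double point, along a sequence $k\to\infty$ for which $\apx$ is embedded. By symmetry we may write it as $X'(y)=\gamma X'(y')$, with $y,y'\in M$ and $y\ne\gamma y'$.

On each of $\{|r|\le1\}$ and $\{0\le r\le2\}$, the map $X$ is a uniformly bi-Lipschitz embedding. This holds near the gluing points because it holds for Lawlor's neck, and elsewhere by smooth convergence to the spheres. Since $|\dif X'-\dif X|\le C\delta$, the map $X'$ is also injective on these two sets. Thus $\gamma\notin\{1,\sigma,\tau\}$.

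The function $|(z_1,\dots,z_n)|$ is invariant under $\gamma$ and is comparable to $\rho$ on $X'(M)$, so $\rho(y)\asymp\rho(y')$. On the neck, passing from $X$ to $X'$ changes
\begin{equation}\label{eq:move}
t\ \text{ by at most }\ C(|u|+\rho|\nabla u|)\le C\delta W,\qquad w\ \text{ by at most }\ C(\rho|u|+|\nabla u|)\le C\delta W/\rho .
\end{equation}
This follows from the formula for $Y$, because the $z_0$-component of $v$ is at most $C\rho|v|$. After passing to a subsequence, we are in one of three cases.

\medskip\noindent\textsc{Case 1:} \emph{$\rho(y)$ is bounded below.} Both $X'(y)$ and $X'(y')$ lie within $C\delta h=o(1/k)$ of $S_0$. So $S_0$ is within $o(1/k)$ of $\gamma S_0=G^lS_0$, where $0<l<kN$. The matrix $G^l$ is diagonal, and its entries are $kN$-th roots of unity. One of them must therefore be real, and it is not the first. Hence $G^le_j=\pm e_j$ for some $j\ge1$. Since $\pm e_j$ lie on the equator, $\apx$ has a double point, which is a contradiction.

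\medskip\noindent\textsc{Case 2:} \emph{$\rho(y)/\eps$ is bounded.} Replacing $(\gamma,y')$ by $(\gamma\tau,\tau y')$ if necessary, assume that $\gamma\ne1$ is unitary. In the coordinates $((t-h/2)/\eps^2,w/\eps)$, the neck \eqref{eq:neck} is part of a submanifold $\mathcal N$ independent of $k$. By \eqref{eq:move}, $X'$ converges to $\mathcal N$ on bounded sets of $\lambda$. In particular $t_\gamma/\eps^2$ is bounded. For $n=2$ this contradicts \eqref{eq:gap}, because $h/\eps^2\to\infty$.

For $n\ge3$ the ratio $h/\eps^2$ is constant. By \eqref{eq:gap}, along a subsequence $\gamma$ is one fixed map in these coordinates. Passing to the limit shows that $\mathcal N$ meets $\gamma\mathcal N$. For large $k$ this intersection is a double point of $\apx$, which is a contradiction.

\medskip\noindent\textsc{Case 3:} \emph{$\rho(y)\to0$ and $\rho(y)/\eps\to\infty$.} Let $(t,w)$ and $(t',w')$ be the coordinates of $X'(y)$ and $X'(y')$. By \eqref{eq:neck} and \eqref{eq:move}, $t-t'=o(h)$. If $n\ge3$, then $t$ and $t'$ are themselves $o(h)$. This contradicts \eqref{eq:gap} unless $n=2$ and $\gamma$ is antiunitary.

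In that case $w=D_\gamma\bar w'$. Both $w/|w|$ and $w'/|w'|$ approach $\R^2$, so $D_\gamma$ has a real entry. Since $\phi_1+\phi_2=\pi$, both entries are real. Hence $\im(w_1^2+w_2^2)$ takes opposite values at $w$ and $w'$. We show that both values are negative.

On the unperturbed neck this quantity is $-\sum|w_j|^2\sin2\vartheta_j\le-\eps^2/C$, because $\vartheta_j\asymp\lambda^{-2}$. We have $|u|\le C\delta W\le C\eps^2$. So by \eqref{eq:move} it suffices to show that $\rho|\nabla u|=o(\eps^2)$ at $y$ and $y'$. Where $\rho\asymp\rho(y)$, the equation for $u$ gives $\rho^2|\Delta u|\le C\delta\rho^2V=o(\eps^2)$. In the metrics $\rho(y)^{-2}g$, the functions $u/\eps^2$ therefore subconverge in $C^2_{\mathrm{loc}}$ to a bounded harmonic function on $\R^2\setminus\{0\}$. Such a function is constant. This gives the required estimate and the final contradiction.
\end{proof}

\begin{rmk}
The hypothesis holds in Example 1 when $a=1$ and $k$ is a large odd multiple of $N$. To see this, run the proof with $u=0$. Case 1 cannot occur, because each $\zeta\xi_j$ is a primitive $kN$-th root of unity. Case 2 cannot occur, because $|t_\gamma|\ge2h$ for unitary $\gamma\ne1$, while the neck lies in $\{0\le t\le h\}$. Case 3 did not use the hypothesis.
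\end{rmk}

\end{document}
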